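\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rlp}{\operatorname{rl_{p}}}
\newcommand{\rls}{\operatorname{rl_{s}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gm}[1][m]{G^{1/#1}}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title{Sharp comparisons of probes and subdivisions\\ in the Robber Locating game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cop tries to determine the position of a moving robber on a connected graph $G$ by means of distance probes. Let $\rlp(G)$ be the number of probes per turn she needs. Let $\rls(G)$ be least such that one probe per turn suffices whenever all edges are subdivided into paths of a common length $m\geq\rls(G)$. Haslegrave, Johnson and Koch proved that $\rls(G)\leq 2\rlp(G)+2$, and gave examples within a logarithmic term of this bound. We close the gap: $\rls(G)\leq 2\rlp(G)+1$ always holds, and finite graphs attain equality for every sufficiently large value of $\rlp(G)$. In the other direction an exponential separation was known. We show that there is no bound at all, since finite graphs with $\rls(G)=2$ can have $\rlp(G)$ arbitrarily large. For graphs of maximum degree $\Delta$ we reduce the bound on $\rls(G)$ from quadratic to $\Delta+1$, slightly improve the quadratic bound on $\rlp(G)$, and show that the latter has the correct order even for finite graphs.
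\end{abstract}

\section{Introduction}
The study of games in which a moving target is sought on a graph goes back to the searching problem of Parsons \cite{Par76} and to Cops and Robbers \cite{NW83}. A second line of work, begun by Slater \cite{Sla75} and by Harary and Melter \cite{HM76}, asks how many distance measurements are needed to identify a stationary target. The Robber Locating game belongs to both. It is due to Seager \cite{Sea12}, and we use the rules of Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW}. At each turn an invisible robber stays put or moves along an edge, after which the cop probes any vertex and learns its distance from him. She wins once the answers so far determine his current position. A graph is \textit{locatable} if she has a deterministic strategy which wins however he moves.

One way to help the cop is to replace every edge of $G$ by a path of length $m$, giving a graph $\gm$. Carraher et al.\ \cite{CCDEW} showed that this is locatable for $m\geq\abs{V(G)}$. Haslegrave, Johnson and Koch \cite{HJKa,HJKb} lowered the threshold to the optimal $\abs{V(G)}/2$, except for small graphs. Bonato, Lehner, Marbach and Nir \cite{BLMN} showed that every locally finite graph has a locatable subdivision if unequal lengths are allowed.

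Another way is to allow several simultaneous probes. This version was introduced by Haslegrave, Johnson and Koch \cite{HJK} and by Bosek, Gordinowicz, Grytczuk, Nisse, Sok\'o\l\ and \'Sleszy\'nska-Nowak \cite{BGGNSS}, and the number of probes required is now usually called the \textit{localization number}. For finite graphs it is at most the pathwidth \cite{BGGNSS}, and Bonato and Kinnersley \cite{BK20} showed that it is at least logarithmic in the degeneracy.

The two kinds of help were compared in \cite{HJK}. There it is shown that if $k$ probes suffice on $G$ then $\gm$ is locatable for all $m\geq 2k+2$, and that for large $k$ this threshold cannot be lowered to $2k-7.2\log k$. Conversely, for each $m\geq3$ there is a graph which needs $2^{m-1}$ probes although its equal subdivisions of length at least $m$ are locatable. Pan \cite{Pan23} revisited the comparison, and gave an upper bound on the number of probes in terms of the subdivision length, the diameter and the capture time. As far as we know, the bounds of \cite{HJK} have not been improved. In this paper we show that the exact threshold in the first direction is $2k+1$ for all large $k$, and that in the second direction no function of the subdivision length alone is an upper bound.

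\section{Comparing probes with subdivisions}

In the $k$-probe game the cop names $k$ vertices at each turn and then receives all $k$ distances. If she has a winning strategy, $G$ is \textit{$k$-locatable}. Following \cite{HJK}, we let $\rlp(G)$ be the least such $k$, and $\rls(G)$ the least positive integer such that $\gm$ is locatable for all $m\geq\rls(G)$. We prove that $\rls(G)\leq2\rlp(G)+1$ (Theorem~\ref{upper}), that this is exact (Theorem~\ref{exact}), and that $\rlp(G)$ is unbounded on graphs with $\rls(G)=2$ (Theorem~\ref{unbounded}). Bounds in terms of the maximum degree are given in Section~\ref{delta}. All graphs are connected, and may be infinite unless we say otherwise.

As in \cite{HJK}, the vertices of $G$ are called \textit{branch vertices} of $\gm$, and the path replacing an edge $uv$ is the \textit{thread} $u\cdots v$. A vertex is \textit{inside} a path if it is on the path but is not an end. If $w$ is a branch vertex and $r$ is $s$ steps from $u$ along $u\cdots v$, then
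\begin{equation}\label{thread}
d(w,r)=\min\{m\,d_G(w,u)+s,\ m\,d_G(w,v)+m-s\}.
\end{equation}
Thus a probe at a branch vertex reveals whether the robber is at a branch vertex. If he is inside a thread, it returns less than $m$ exactly when the probed vertex is an end of that thread.

For lower bounds we fix the cop's strategy and follow a family of \textit{candidate} walks from the robber's current vertex. After each probe we keep only some candidates which all give the same result. If two candidates survive, and they occupy different vertices at every turn after the start, then the robber can follow either without being located. To prove that he escapes, it is enough to show that he can repeat this indefinitely.

Two of our constructions use the following device. Given a set $W$ of vertices, a function $f$ from $W$ to the non-negative integers and a large integer $M$, a \textit{beacon} for $f$ is a new vertex joined to each $w\in W$ by a new path of length $M+f(w)$. These paths are its \textit{legs}.

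\subsection{$\rls(G)$ is at most $2\rlp(G)+1$}

Like the proof in \cite{HJK}, ours simulates the $k$-probe strategy by probing branch vertices. The saving comes from using a periodic schedule which is never restarted.

\begin{thm}\label{upper}If $G$ is $k$-locatable and $m\geq 2k+1$, then $\gm$ is locatable.\end{thm}
\begin{proof}Every $k$-locatable graph is countable \cite[Lemma~1]{HJK}, so there is a sequence in which every branch vertex occurs infinitely often. Let $\mathcal S$ be a winning $k$-probe strategy on $G$. The cop keeps a current list $a_1,\ldots,a_k$, initially the first list probed by $\mathcal S$. At turns congruent to $i$ modulo $k+1$, where $1\leq i\leq k$, she probes $a_i$. At the remaining turns she probes the next term of the sequence.

Suppose that the robber is at a branch vertex $v$, and that the current list has been in force for at least $k+1$ turns, including this one. During the last $k+1$ turns he was within distance $k<m/2$ of $v$, and every $a_i$ was probed. Rounding those results to the nearest multiple of $m$ therefore gives each $d_G(a_i,v)$. Whenever this happens the cop performs an \textit{update}: she reports these distances to $\mathcal S$ and adopts the next list it prescribes.

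Let $v_1,v_2,\ldots$ be the robber's positions at the updates. Travelling between different branch vertices takes at least $m\geq k+1$ turns, so after the $j$th update he cannot reach a branch vertex other than $v_j$ without causing another. Hence $v_{j+1}$ is equal or adjacent to $v_j$ in $G$. If he is at a branch vertex infinitely often, there are infinitely many updates. Then $\mathcal S$ identifies some $v_j$ at the $j$th update, while he is there. Otherwise he eventually stays inside one thread. The cop then probes both its ends, knowing that he has visited no branch vertex in between, and so locates him.\end{proof}

\subsection{$\rls(G)$ can equal $2\rlp(G)+1$}

Throughout this section $k$ is sufficiently large. We construct a $k$-locatable graph $G$ for which $\gm[(2k)]$ is not locatable. The robber will wait at the midpoint of a thread whose far end is labelled by $k$ unknown bits. Probes which could read a bit are useless while he waits. When the cop tries any other probe he runs, leaving her only $k-1$ further turns. The difficulty is that a probe inside a thread can read a bit and test an individual destination at the same time. Our first lemma shows that this does not help her, provided the available tests are suitably restricted.

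Let $X$ be $\{0,1\}^k$ with the two constant vectors removed. Let $S_i=\{x\in X\mid x_i=0\}$, and let $J$ be the set of vectors in $\{0,1\}^k$ with at most $k/4$ ones. A \textit{question} is a partition of $X$ of one of the following forms:
\begin{enumerate}[(a)]
\item $\{x\}$, $X\setminus\{x\}$;
\item $\{x\}$, $S\setminus\{x\}$, $X\setminus S$, where $S_i\setminus J\subseteq S\subseteq S_i$ for some $i$, $x\in S$, and either $x\in J$ or $S\cap J=\varnothing$.
\end{enumerate}
To \textit{answer} a question is to choose a part and replace the current set $C\subseteq X$ by its intersection with that part.

\begin{lem}\label{questions}If initially $\abs C\geq 2^k-2k$, then any $k-1$ adaptively chosen questions can be answered so that at least two points remain.\end{lem}
\begin{proof}Some answer always leaves at least $\floor{\abs C/2}$ points. So if $n-1$ questions remain, and a part of the current question contains at least $2^{n-1}$ points of $C$, we choose that part and finish greedily. Assume that this never happens.

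When $n-1$ questions remain we keep a subcube $Q\subseteq\{0,1\}^k$ with $n$ free coordinates, initially the whole cube. Call the points of $Q\setminus(C\cup J)$ \textit{bad}. The first phase lasts as long as there are bad points. During it we shall maintain $\abs{Q\setminus C}\leq2k$ and at least halve the number of bad points at each step, so it fixes at most $\log_2(2k)+1$ coordinates. Since $k$ is large, every subcube $Q'$ with at most this many fixed coordinates satisfies
\[2k<\abs{Q'\cap J}\leq\abs{Q'}/8.\]
In the second phase we shall create no bad points and fix coordinates only to $1$, which cannot increase the density of $J$. Consequently, in both phases at least three quarters of $Q$ lies in $C\setminus J$.

Suppose the current question has type (a), or has type (b) with coordinate $i$ fixed in $Q$. Then all but at most one point of $(Q\cap C)\setminus J$ lie in one part. That part has at least $\frac34 2^n-1\geq2^{n-1}$ points of $C$, contrary to our assumption. So the question has type (b), and $i$ is free. Let $Q_0$ and $Q_1$ be the halves of $Q$ determined by coordinate $i$. The answer $X\setminus S$ retains all of $Q_1\cap C$. In the second phase we give this answer and pass to $Q_1$.

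In the first phase, note that $X\setminus S$ contains both $Q_1\cap C$ and $(Q_0\cap C)\setminus S$. As it contains fewer than $2^{n-1}$ points of $C$, we have $\abs{(Q_0\cap C)\setminus S}<\abs{Q_1\setminus C}$. It follows that
\[\abs{Q_0\setminus(C\cap S)}<\abs{Q\setminus C}\leq2k.\]
Since $\abs{Q_0\cap J}>2k$, the set $S$ meets $J$, and hence $x\in J$. We may therefore answer $S\setminus\{x\}$ and pass to $Q_0$, or answer $X\setminus S$ and pass to $Q_1$. Either choice preserves $\abs{Q\setminus C}\leq2k$ and creates no bad point, and we take the half with fewer bad points.

At the end $\abs Q=2$ and at least three quarters of $Q$ lies in $C$, so $Q\subseteq C$.\end{proof}

We build $G$ in three steps. Put $h=\floor{k/2}$. For each $c=(y,z)\in\{0,1\}^h\times\{0,1\}^k$ take a \textit{cluster}, consisting of an edge $p_cu_c$ and a triangle $u_cv_{c,x}t_{c,x}$ for each $x\in X$. Join every $v_{c,x}$ to every $p_{c'}$ by a new path of length $2k$, called a \textit{road}. Call this graph $H$. Write $U$ for the set of all $u_c$, $V$ for the set of all $v_{c,x}$, and $O$ for the set of central vertices of roads.

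Next, for each $y\in\{0,1\}^h$ and $1\leq i\leq k$, we add a tree $T_{y,i}$ with root $a_{y,i}$. Its leaves are in $H$ and its other vertices are new. List $S_i\cap J$ as $x^1,\ldots,x^g$. For each cluster $c=(y,z)$ the tree has a \textit{limb}, made up of
\begin{itemize}
\item an edge $a_{y,i}p_c$ and a path $a_{y,i}e_0e_1\ldots e_g$, where the $e_l$ are new;
\item an edge from $e_{l-1}$ to $t_{c,x^l}$ for each $1\leq l\leq g$;
\item an edge from $e_g$ to $t_{c,x}$ for each $x\in S_i\setminus J$.
\end{itemize}
Let $N$ be the set of all the roots and all the vertices $e_l$, and take $\Lambda>\abs N+\diam H$. Subdivide each tree edge not meeting a leaf into a path of length $\Lambda$. Subdivide the other tree edges so that the leaves of $T_{y,i}$ in cluster $(y,z)$ have depth $D+3z_i$, where $D=(g+2)\Lambda$. Call the resulting graph $G_0$. All these paths have length at least $\Lambda$, so distances within $H$ are unchanged. Moreover, for $w$ in a tree $T$ and $r$ in $H$,
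\begin{equation}\label{tree}
d(w,r)=\min\{d_T(w,\ell)+d_H(\ell,r)\mid\ell\text{ is a leaf of }T\}.
\end{equation}

Finally, fix a bijection $\iota:N\to\{1,\ldots,\abs N\}$, and number the vertices of $V$ in base $k$ using $\ceil{\log_k\abs V}$ digits. Let $\mathcal F$ consist of the following functions on $V(G_0)$:
\begin{enumerate}[(i)]
\item the zero function and the indicator functions of $N$, $U$, $V$ and $O$;
\item for each $i\leq h$, the indicator function of $\{u_{(y,z)}\mid y_i=1\}$;
\item the function $w\mapsto\max\{0,\max_{e\in N}(\iota(e)-d(w,e))\}$;
\item for each digit position, the function which is zero off the roads and equals $\min\{s,2k-s,\gamma\}$ at $s$ steps along a road from $v\in V$, where $\gamma$ is that digit of $v$.
\end{enumerate}
Take $M>\diam G_0+2$, and obtain $G$ by adding a beacon for each $f\in\mathcal F$, with legs to all of $V(G_0)$. Distances within $G_0$ are unchanged. Each $f$ changes by at most $1$ along an edge, so its beacon has distance exactly $M+f(w)$ from $w\in V(G_0)$. Since $\abs V\leq2^{3k}$, there are $h+o(k)\leq k-5$ beacons.

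\begin{lem}\label{copwins}$G$ is $k$-locatable.\end{lem}
\begin{proof}Except at one special turn, the cop probes all the beacons. The beacon for the zero function returns $M$ exactly when the robber is in $G_0$, and in that case she learns the value of every $f\in\mathcal F$ at his position. So she locates him if he is at a beacon or, by (iii), in $N$. Assume that he avoids these vertices.

Suppose he is at $u_c$, where $c=(y,z)$. By (i) and (ii) she learns that he is in $U$, and learns $y$. The next turn is the special one, at which she probes $a_{y,1},\ldots,a_{y,k}$. The $i$th result is $D+3z_i+1+\delta_i$, where the vector $\delta\in\{-1,0,1\}^k$ depends on his new position as follows.
\[
\begin{array}{c|ccccc}
\text{position}&u_c&p_c&v_{c,x}&t_{c,x}&\text{inside a leg}\\\hline
\delta&\boldsymbol0&-\boldsymbol1&x&2x-\boldsymbol1&\boldsymbol1
\end{array}
\]
The results determine both $z$ and $\delta$. Since no $x\in X$ is constant, the vectors in the table are distinct. So she locates him unless he has entered a leg at $u_c$. In that case she resumes probing the beacons, and he can never leave the leg without being located.

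Suppose instead that he never visits $U$. Whenever he is in $O$, the functions (iv) tell her the end $v\in V$ of his road. He cannot reach any other vertex of $V$ without visiting $O$ again. Thus once he has visited $O$, any visit to $V$ locates him.

Delete $N$, $U$ and the beacons from $G$, and obtain $G'$ and $G''$ by further deleting $O$ and $V$ respectively. We have shown that a robber who is never located eventually stays in $G'$ or stays in $G''$. Each component of these graphs has at most two vertices lying in clusters, and removing them leaves only paths with pendant paths attached. Hence $G'$ and $G''$ have path decompositions with bags of size at most $5$.

The cop uses her five spare probes to sweep the two decompositions alternately, as in \cite{BGGNSS}, probing the bags $B_1,B_2,\ldots$ of each in order. Suppose the robber stays in the graph being swept, and is outside $B_1\cup\cdots\cup B_j$ when $B_j$ is probed. His next position shares a later bag with his present one, so it is either in $B_{j+1}$ or outside $B_1\cup\cdots\cup B_{j+1}$. Therefore some probe in the sweep returns $0$.\end{proof}

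\begin{lem}\label{robberwins}$\gm[(2k)]$ is not locatable.\end{lem}
\begin{proof}The robber stays in $H^{1/(2k)}$. We give each probe two \textit{witnesses}. If it is on a thread coming from $G_0$, they are the ends of one such thread. Otherwise they are the ends of a subdivided leg containing it. Unless the robber is inside the probed thread, the result is determined by his distances from the witnesses. Candidates inside the probed thread will always be discarded.

A vertex of $G_0$ \textit{touches} a cluster if it is in that cluster, is inside a road ending there, or is a non-root vertex of a limb for that cluster. The two witnesses of a probe together touch at most two clusters.

We show that from any $v_0\in V$ the robber can either wait safely forever or safely reach $V$ again. The first two stages take him to $U$, and the third takes him back to $V$.

\medskip\noindent\textit{Stage 1.} The candidate for $c=(y,z)$ runs along the road from $v_0$ to $p_c$, and then takes $k+2$ steps along $p_c\cdots u_c$. We keep or discard all values of $z$ together, and begin by discarding the value of $y$ belonging to $v_0$.

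At each probe, discard $y$ if a witness touches some cluster $(y,z)$ or lies in some $T_{y,i}$. This removes at most two values. For any two remaining clusters, the automorphism of $H$ which exchanges them also exchanges their candidates. It fixes each witness in $H$, and all leaves of any tree containing a witness. By \eqref{thread} and \eqref{tree}, no witness in $G_0$ distinguishes the candidates.

Each $f\in\mathcal F$ takes the same values along all the candidates, except that a function of type (ii) has $f(p_c)=0$ and $f(u_c)=y_i$. By \eqref{thread}, this has no effect until the robber has passed the midpoint of $p_c\cdots u_c$. So a beacon can distinguish candidates only at the last two turns, at each of which we keep at least half of the remaining values of $y$. The stage lasts $O(k^2)$ turns and there are $2^h$ values, so some $y$ survives. Fix it.

\medskip\noindent\textit{Stage 2.} The $2^k$ candidates $(y,z)$ take the remaining $k-2$ steps to $u_{(y,z)}$. At each probe discard the at most two whose clusters are touched by witnesses. As before, the others can be distinguished only by non-leaf witnesses in a tree $T_{y,i}$, and only one $i$ is involved. An exchange of two remaining clusters with the same $z_i$ extends to an automorphism of $T_{y,i}$ fixing the witnesses. Hence the result depends only on $z_i$, and from $n$ candidates we can keep at least $(n-2)/2$. At the end at least $(2^k+2)/2^{k-2}-2>2$ remain. So the robber safely reaches some $u_c$. Fix this $c$ and omit it from the notation.

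\medskip\noindent\textit{Stage 3.} There is now one candidate on $u\cdots v_x$ for each $x\in X$, and all candidates keep the same distance from $u$. Call a probe a \textit{tree probe} if it has a witness which is a non-leaf vertex of some $T_{y,i}$, for our fixed $y$, and \textit{plain} otherwise.

For a plain probe, there is at most one $x$ such that a witness is $v_x$, is $t_x$, or is inside a road from $v_x$. All other candidates give the same result. This follows from \eqref{tree}, the symmetry of $H$ between the triangles at $u$, and the fact that each $f\in\mathcal F$ is constant on $V$. So the result is constant on the parts of a question of type (a).

Now let $w$ be a vertex of $T=T_{y,i}$. Let $\alpha-1$ be the least distance in $T$ from $w$ to a leaf of the form $t_x$, and let $S(w)$ be the set of $x$ attaining it. By \eqref{tree},
\[
d_G(w,u)=\min\{\alpha,\beta'\},\qquad
d_G(w,v_x)=\begin{cases}\min\{\alpha,\beta\}&\text{if }x\in S(w),\\ \min\{\alpha+1,\beta\}&\text{otherwise,}\end{cases}
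\]
where $\beta'$ and $\beta$ are the contributions of the other leaves of $T$. By symmetry $\beta$ does not depend on $x$, and $\beta'\geq\beta-1$. If $\beta\leq\alpha$, then $d_G(w,v_x)$ is independent of $x$. Otherwise it equals $d_G(w,u)$ for $x\in S(w)$ and $d_G(w,u)+1$ for $x\notin S(w)$. In either case \eqref{thread} shows that \emph{a tree probe distinguishes no candidates until they have passed the midpoint}.

The leaves $t_x$ all have the same depth. So $S(w)$ consists of those $x$ for which $t_x$ is $w$ or a descendant of $w$, if there are any, and $S(w)=S_i$ otherwise. In particular, $S(w)$ is a singleton or lies between $S_i\setminus J$ and $S_i$. If $w'$ is a child of $w$ with $S(w')\neq S(w)$, there are two possibilities. Either $S(w')$ is $\{x^l\}$ or $S(w)\setminus\{x^l\}$ for some $x^l\in S(w)\cap J$, or else $S(w)=S_i\setminus J$ and $S(w')$ is a singleton within it. Hence the result of a tree probe is also constant on the parts of some question.

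The robber takes $k$ steps to the midpoint, and stays there as long as the cop's next probe is a tree probe. All surviving candidates have given the same results, so this rule treats them all alike. If he waits forever he is never located. Otherwise he takes his first step beyond the midpoint at a plain probe. Up to and including that probe, at most $k+1$ candidates have been discarded, leaving at least $2^k-k-3\geq2^k-2k$. He reaches $v_x$ after $k-1$ further turns, and by Lemma~\ref{questions} two candidates survive them.\end{proof}

Lemmas~\ref{copwins} and~\ref{robberwins}, together with Theorem~\ref{upper}, give
\[2k+1\leq\rls(G)\leq2\rlp(G)+1\leq2k+1.\]
This proves our main result.

\begin{thm}\label{exact}For every sufficiently large $k$, the maximum of $\rls(G)$ over graphs with $\rlp(G)=k$ is exactly $2k+1$, and it is attained by a finite graph.\end{thm}

\subsection{$\rlp(G)$ is not bounded in terms of $\rls(G)$}

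The exponential separation in \cite{HJK} uses vertices which reveal the next bit of the robber's destination to a cop who already knows the preceding bits. We use the same idea with a large alphabet and long paths. Then $k$ simultaneous probes reveal only one letter, whereas two successive probes reveal two.

Fix $k\geq1$, and put $q=2k+2$, $h=8q+8$ and $L=14q+12$. Let $W$ be the set of words of length $h$ over $\{1,\ldots,q\}$, and join every two elements of $W$ by a path of length $L$. For each word $w$ of length $j<h$, including the empty word, define $f_w$ on $W$ by $f_w(x)=2x_{j+1}$ if $w$ is a prefix of $x$, and $f_w(x)=0$ otherwise. Add a beacon $a_w$ for each $f_w$ and a beacon $o$ for the zero function, with legs to $W$ only.

The beacons and the elements of $W$ are \textit{nodes}, and the paths we have placed between nodes are \textit{links}. We take $M$ even with $M>L+n+2$, where $n$ is the number of nodes. Call this graph $F_k$. Every link has even length at least $L$, and is a shortest path between its ends, since $0\leq f_w\leq2q<L$.

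\begin{lem}$F_k$ is not $k$-locatable.\end{lem}
\begin{proof}We show that from any $u\in W$ the robber can safely reach another element of $W$. There is a candidate running along the link from $u$ to each other $v\in W$, and we count $u$ as a discarded word. Assign each probe to a link containing it. At each turn the ends of these links give at most $2k$ \textit{probed words}: the word $x$ for an end $x\in W$, and the word $w$ for an end $a_w$.

If $v$ is not a probed word, the results for its candidate are determined by its distances from these ends. After $t$ steps its distances from $o$ and from any $x\in W\setminus\{v\}$ do not depend on $v$, and its distance from $a_w$ is
\[M+\min\{f_w(u)+t,\ f_w(v)+L-t\}.\]
For $t\leq(L-2q)/2=6q+6$ this does not depend on $v$ either. During these turns we simply discard the probed words in $W$. This makes at most $1+2k(6q+6)<2^{h-2}$ discarded words in all.

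There remain $8q+6=h-2$ turns. We keep the undiscarded words with a given prefix $\pi$, initially empty, and add one letter to $\pi$ at each turn. At least $q-2k=2$ letters $\gamma$ are such that no word probed at this turn begins with $\pi\gamma$. For such a letter and any probed $a_w$, the function $f_w$ is constant on words beginning with $\pi\gamma$, because $w$ is either a prefix of $\pi$ or a prefix of none of them. So all the corresponding candidates give the same results. Choose $\gamma$ so that at most half of the discarded words beginning with $\pi$ begin with $\pi\gamma$. At the end no discarded word begins with $\pi$, and $q^2$ candidates survive.\end{proof}

\begin{lem}$F_k^{1/m}$ is locatable for every $m\geq2$.\end{lem}
\begin{proof}Let $s$ denote the robber's current distance from $W$ in $F_k^{1/m}$. A probe at $o$ returns $mM\pm s$, and so reveals $s$.

A probe at the midpoint of a link of length $2\lambda$ returns less than $\lambda$ exactly when he is inside that link. In that case the cop wins by probing one of its ends next, and we assume that she always does so. Otherwise the probe returns $\lambda$ plus his distance from the nearer end.

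She also wins if a probe at $o$ shows that $s>mL+n$. Indeed, for the next $n$ turns $s>mL$, so he stays at a single beacon or inside its legs. She probes every beacon, and only this one returns less than $mM$. She then probes the midpoints of its legs in turn. If he visits the beacon during these probes, the result locates him. If not, he stays inside one leg, whose midpoint she probes. We may therefore assume that no probe at $o$ shows $s>mL+n$.

Put $\sigma=m(6q+6)-1$. While $s\leq\sigma+1=m(L-2q)/2$, the robber has a unique nearest vertex $v\in W$, which does not change. His distance from $a_w$ is then
\begin{equation}\label{read}
mM+mf_w(v)\pm s,
\end{equation}
with the minus sign when he is on a leg of $a_w$. The cop moves between three modes.

\medskip\noindent\textit{Search.} This mode is entered when she knows that $s>\sigma$. She alternately probes the midpoint of a link and the vertex $o$. The links are taken in a fixed cyclic order, continuing from wherever she last left off. When a probe at $o$ shows $s\leq\sigma$, necessarily $s\geq\sigma-1$, and she starts reading.

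\medskip\noindent\textit{Read.} She probes $a_w$, where $w$ is the prefix of $v$ found so far, initially empty. For the next $h$ turns we have
\[s\geq\sigma-1-h=m(6q+6)-8q-10>2qm,\]
as $m\geq2$. So the sign in \eqref{read} is negative exactly when the result is less than $mM$. She knows the previous value of $s$, leaving three consecutive possibilities for the present one, and $mf_w(v)$ is a multiple of $2m\geq4$. Thus she learns both $s$ and the next letter of $v$. If $s>\sigma$ she returns to searching. Otherwise, after $h$ turns she knows $v$, and starts guarding.

\medskip\noindent\textit{Guard.} Knowing $v$, she probes the midpoints of the links at $v$ in turn. Each probe finds him inside the link or reveals $s$. If $s=0$ she wins, and if $s>\sigma$ she returns to searching. If neither happens he stays inside one link at $v$, and she wins when she reaches it.

\medskip
To begin, she alternates probes at $o$ with probes at the elements of $W$. If a probe at $o$ shows $s>\sigma$, she starts searching. Until then $s\leq\sigma+1$, so $v$ is fixed, and she eventually recognises it by a result of at most $\sigma+1$. This result is $s$, and she starts guarding or searching accordingly.

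Reading and guarding last boundedly many turns. So if the robber is never located, she makes infinitely many search probes. After the first of these he cannot visit $W$, since $s>0$ while she searches or reads, and a visit while she guards locates him. Nor can he visit a beacon, since she would be searching and the next probe at $o$ would show $s\geq mM-1>mL+n$. Hence he stays inside one link, and she eventually probes its midpoint, a contradiction.\end{proof}

Since $F_k$ itself is not locatable, these two lemmas give the following theorem. The value $2$ is the least possible, because $\rls(G)=1$ implies $\rlp(G)=1$.

\begin{thm}\label{unbounded}For every $k$ there is a finite graph $G$ with $\rls(G)=2$ and $\rlp(G)>k$.\end{thm}

\section{Bounds in terms of the maximum degree}\label{delta}

For graphs of maximum degree $\Delta$, it is shown in \cite{HJK} that $\rlp(G)\leq\floor{(\Delta+1)^2/4}+1$, which implies a quadratic bound on $\rls(G)$. It is also shown there that the infinite $\Delta$-regular tree needs at least $\floor{\Delta^2/4}$ probes. In this section we determine the largest value of $\rls(G)$ to within $2$. We do not determine the largest value of $\rlp(G)$, but we lower the upper bound by $2$ and give a quadratic lower bound for finite graphs.

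\subsection{A linear bound for subdivisions}

The graph $K_{\Delta,\Delta}^{1/(\Delta-2)}$ is not locatable for $\Delta\geq3$ \cite{HJKa}, so the next bound cannot be reduced below $\Delta-1$. The first step of the proof is a chase of the kind used on subdivided trees in \cite{BLMN}.

\begin{thm}If $G$ has maximum degree $\Delta$, then $\rls(G)\leq\Delta+1$.\end{thm}
\begin{proof}Let $m>\Delta$. The cop probes only branch vertices of $\gm$. Suppose a probe at $v$ returns $D\geq m$. Some neighbour of $v$ in $G$ is then at distance $D-m$ from the robber. By probing the neighbours in turn, she gets a result of at most $D-m+\Delta<D$. Repeating this, she gets a result less than $m$.

Now suppose she knows that he is within distance $D<m$ of a branch vertex $v$. We show that she wins or reaches the same situation with a smaller $D$. If he is at a branch vertex, it is $v$ and she has won. Otherwise he is inside a thread $v\cdots w$. She probes the neighbours $w_1,\ldots,w_n$ of $v$ in $G$ in turn. If he stays inside the thread up to the probe at $w$, she wins.

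If not, she sees that he first reaches a branch vertex at the $j$th probe, say, and this vertex is one of $v,w_j,\ldots,w_n$. If $j<m-D$ it must be $v$, and she wins. Otherwise she continues. If some $w_i$ with $i\geq j$ returns at most $i-j$, she stops there. If none does, the vertex he reached was $v$, and he is now within $n-j$ of it. In both cases she knows a branch vertex within distance $\Delta-j\leq\Delta-m+D<D$ of him.\end{proof}

\subsection{Quadratic bounds for probes}

We first refine the strategy of \cite{HJK}, showing that two of its probes can be replaced by deductions. Write $\Gamma(v)$ for the neighbourhood of $v$.

\begin{thm}If $G$ has maximum degree $\Delta\geq5$, then $\rlp(G)\leq\floor{(\Delta+1)^2/4}-1$.\end{thm}
\begin{proof}Write $K$ for this bound, and note that $K\geq2\Delta-2\geq\Delta+1$. Given a vertex $v$ and a set $W\subseteq\Gamma(v)$ of size $j\geq1$, \textit{select} $\Delta-j$ neighbours other than $v$ of each $w\in W$, or all of them if there are fewer. Each $w$ has at most $j-1$ further neighbours other than $v$, which we call its \textit{spare} neighbours. The set $P$ consisting of $W$ and the selected vertices has size at most $j(\Delta+1-j)\leq K+1$.

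Suppose a probe has returned $d+1\geq2$. We show that the cop can force a result of at most $d$, so assume that she never gets one. She maintains $v$ and $W\subseteq\Gamma(v)$ such that the robber is within $d+1$ of $v$, and further than $d$ from every vertex of $\Gamma(v)\setminus W$. Initially $v$ is the probed vertex and $W=\Gamma(v)$. These conditions imply that he is within $d$ of some vertex of $W$, so $W$ is non-empty.

If $\abs P\leq K$ she probes $P$. Otherwise $1<j<\Delta$ and each vertex of $W$ has a selected neighbour outside $W$, and she probes all of $P$ except one vertex of $W$. Every neighbour of $v$ is now at distance at least $d$ from the robber, since it is outside $W$, is probed, or is adjacent to a probed vertex. He is not at $v$, since some vertex of $W$ is probed. So he is further than $d$ from $v$. Some $w\in W$ is within $d+1$ of him, and she can name one, by elimination if necessary. She replaces $v$ by $w$, and $W$ by the set of spare neighbours of $w$. This preserves the conditions and decreases $\abs W$, which cannot continue forever.

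Thus she wins or obtains a result of $1$. She then knows that the robber is in a set $W\subseteq\Gamma(v)$ of some size $j\geq2$. It suffices to show that she can win or reach such a position with smaller $j$. If $\abs{P\cup\{v\}}\leq K$ she probes this whole set. Unless a probe returns $0$, some $w\in W$ returns $1$, and he is at a spare neighbour of $w$. This deals with $j=\Delta$. It also deals with the case where $j<\Delta$ and $W$ contains two adjacent vertices, since each may be selected for the other.

So let $W$ be independent and $j<\Delta$. If two vertices of $W$ have a common neighbour other than $v$, select it for both. In this case, and also when $j=2$, we have $\abs{P\cup\{v\}}\leq K+1$, and she probes all of this set except one vertex $w^*\in W$. In the remaining case she omits $v$ as well. She still recognises a robber at $v$, because $j\geq3$ and $v$ is the only common neighbour of two probed vertices of $W$.

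Suppose she has not won. If a probed vertex of $W$ returns $1$, we finish as before. Otherwise he was at $w^*$, and is now at $w^*$ or one of its spare neighbours. If $w^*$ has degree $1$ he is located, so let $z$ be a selected neighbour of $w^*$. If $z$ does not return $1$, he is at a spare neighbour of $w^*$. If it does, he is in a known subset of $\Gamma(z)$ of size at most $j$, consisting of $w^*$ and some of its neighbours. This set is a singleton or contains two adjacent vertices, a case already dealt with.\end{proof}

Finite trees need at most two probes (see \cite{BLMN}), so the lower bound of \cite{HJK} cannot be transferred to finite graphs by truncation. Instead we apply its counting argument to a cyclic shift graph, with shortcuts which hide the robber's latest choice from distant probes.

\begin{thm}For every $q\geq2$ there is a finite graph $G$ of maximum degree at most $2q+3$ with $\rlp(G)\geq\floor{(q+1)^2/4}$. Hence finite graphs of maximum degree at most $\Delta$ can require $(1/16-o(1))\Delta^2$ probes.\end{thm}
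\begin{proof}Let $R$ be large. For $n\in\{R-1,R\}$, let $B_n$ have vertex set $\mathbb Z_{2R}\times\{1,\ldots,q\}^n$, with $(t,x_1\ldots x_n)$ adjacent to $(t+1,x_2\ldots x_nb)$ for every letter $b$. We call $t$ the \textit{level}. Deleting the last letter is a homomorphism $\pi:B_R\to B_{R-1}$. For each $w\in V(B_{R-1})$, add a copy $\hat w$ adjacent only to $w$ and the $q$ vertices of $\pi^{-1}(w)$.

Add also an undirected de Bruijn graph on the words of length $\ell=\ceil{\log_{q+1}(2Rq^{R-1})}$ over $q+1$ letters. It has diameter at most $\ell$ and maximum degree at most $2q+2$. Join the vertices of $B_{R-1}$ to distinct vertices of it. The resulting graph $G$ has maximum degree at most $2q+3$, and diameter at most $\ell+6\leq R-2$ when $R$ is large.

Fix a level $t$. Let $E$ be the subgraph induced by the vertices of $B_R$ and the copies $\hat w$ at levels $t+s$ with $\abs s\leq R-2$. Regard a word at level $t+s$ as written in positions $s+1,s+2,\ldots$. Say that a vertex of $E$ \textit{marks} the pair $ab$ if it has the letters $a,b$ in positions $R-1,R$. Other vertices mark nothing.

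Let $r=(t,xab)$ and $r'=(t,xab')$, where $x$ has length $R-2$. We claim that any vertex $z$ marking neither $ab$ nor $ab'$ is equidistant from $r$ and $r'$. By symmetry it suffices to prove $d(r',z)\leq d(r,z)$. Take a shortest path from $r$ to $z$.

If the path meets $B_{R-1}$, let $w$ be its first vertex there. Projecting its initial segment to $B_{R-1}$ gives a walk from $\pi(r)$ to $w$ which is shorter by at least two steps. Since $d(r',\pi(r))=2$, the inequality follows.

Otherwise the path lies in $E$, by the bound on the diameter. Consider the map on $E$ which exchanges $ab$ and $ab'$ in positions $R-1,R$, and fixes all vertices marking neither. It alters only position $R$, and every word in $E$ which covers position $R$ also covers position $R-1$. So it preserves agreement of words on their common positions, and is an automorphism of $E$. It fixes $z$ and sends $r$ to $r'$, which proves the claim.

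Put $j=\ceil{(q+1)/2}\geq2$. Suppose the robber could be at any of $j$ vertices of $B_R$ at level $t-1$ which differ only in their last letter $a$, as is true at the start. He can move to $(t,xab)$ for any of these $a$ and any $b$, where $x$ is fixed. Each probe marks at most one pair. If there are fewer than $j(q+1-j)=\floor{(q+1)^2/4}$ probes, then for one of these $a$ at least $j$ pairs $ab$ are unmarked. By the claim the corresponding vertices all give the same results, so the situation recurs at level $t$ and he is never located.\end{proof}

\end{document}
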